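\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The local dissipation scale of the Two Dimensional Stochastic Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equation on the two dimensional torus, driven by a spatially analytic white noise with enstrophy injection rate $R$, and estimate the radius of analyticity point by point. The decay of the spectrum sets in at wave numbers $O(R^{1/4})$, with no logarithmic correction. At a typical point the radius is at least of the larger order $R^{-1/4}(\log R)^{1/2}$. A logarithm is lost at the worst point, and an example with bounded initial vorticity shows that this loss does occur. A version of the local bound holds uniformly in the size of the box.
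\end{abstract}

\section{Introduction}

Two dimensional Navier--Stokes flows with an analytic force are analytic in space \cite{FT}, and the width of the strip of analyticity serves as a rigorous dissipation scale. For a force that is white in time, Bricmont, Kupiainen and Lefevere \cite{BKL}, building on \cite{MS}, bounded this width from below by $R^{-1-\epsilon}$, where $R$ is the dimensionless injection rate. Related bounds are due to Mattingly \cite{Ma} and Shirikyan \cite{Sh}. For steady forces, Kukavica \cite{Ku} obtained the width $Gr^{-1/2}(\log Gr)^{-1/4}$ in terms of the Grashof number (see also \cite{BJMT}). Ilyin and Titi \cite{IT} obtained $(D\log D)^{-1/2}$ for damped flows with vorticity bounded by $D$. In the random case, Glatt-Holtz, \v Sver\'ak and Vicol \cite{GSV} showed that the supremum of the stationary vorticity has mean $O(R^{1/2})$. Together, these results suggest the scale $R^{-1/4}$ with a logarithmic loss.

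In this paper we prove such a bound and go beyond it by localizing in space. The logarithmic loss is confined to a very small set, and over most of the torus a logarithm is gained.

We use the dimensionless variables of \cite{BKL}. The vorticity on $\T=(\R/2\pi\mathbb Z)^2$ solves
\begin{equation}\label{ve}
d\omega+(u\cdot\nabla\omega-\Delta\omega)\,dt=df,\qquad \dv u=0,\quad \curl u=\omega .
\end{equation}
All fields have mean zero, $\omega=\sum\omega_ke^{ik\cdot x}$ and $f=\sum f_ke^{ik\cdot x}$. The $f_k=\bar f_{-k}$ are Brownian motions with $Ef_k(s)f_l(t)=\min\{s,t\}\delta_{k,-l}\gamma_k$. We assume
\begin{equation}\label{gamma}
R=\tfrac12\sum_k\gamma_k\geq1,\qquad \gamma_k\leq C_\gamma Re^{-|k|}.
\end{equation}
Viscosity $\nu$ and a force of size $\sqrt\nu$ correspond to $R\sim\nu^{-2}$.

Integrals, norms $\|\cdot\|_p$ and areas $|\cdot|$ on $\T$ refer to the normalized measure. We take the standard theory of (\ref{ve}) for granted \cite{KS}. For $\omega(0)\in L^2$ there is a unique solution, and it is smooth in $x$ for $t>0$. If $\omega(0)$ is bounded, the solution is continuous at $t=0$ in every $L^p$, $p<\infty$.

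For $0<D\leq\infty$, define the \emph{local radius} $\rho_D(t,x)$ as the supremum of those $\rho\geq0$ for which $\omega(t,\cdot)$ extends holomorphically to $\{z\in\mathbb C^2:|z-x|<\rho\}$ with $|\omega|\leq D$. It is $1$-Lipschitz in $x$ unless it is identically infinite.

\head{Theorem 1.} {\it Let $D^2\geq CR$ and suppose that either
\begin{equation}\label{hyp}
T\geq C+\log_+\frac{\|\omega(0)\|_2}{D},\qquad\text{or}\qquad \|\omega(0)\|_\infty\leq cD\ \text{ and }\ T\geq\frac1D .
\end{equation}
Then the following hold with probability at least $1-Ce^{-cD^2/R}$.

{\rm(a)} For every $t\in[T,T+1]$,
\begin{equation}\label{a1}
\int_\T\exp\Big(\frac{c}{D\rho_D(t,x)^2}\Big)dx\leq C,\qquad \min_x\rho_D(t,x)\geq\frac{c}{\sqrt{D\log D}},
\end{equation}
\begin{equation}\label{a2}
\sum_k|\omega_k(t)|^2\exp\Big(c\Big(\frac{|k|}{\sqrt D}\Big)^{2/3}+\frac{c|k|}{\sqrt{D\log D}}\Big)\leq CD^2 .
\end{equation}

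{\rm(b)} On average over time,
\begin{equation}\label{b1}
\int_T^{T+1}\!\!\int_\T\exp\Big(\frac{c}{\rho_D(t,x)}\sqrt{\frac{\log D}{D}}\Big)dx\,dt\leq C .
\end{equation}
Moreover, for $\lambda\geq1$ and $0<\beta\leq1$,
\begin{equation}\label{b2}
\int_T^{T+1}\Big|\Big\{x:\rho_D(t,x)^2<\frac{c\beta\log D}{\lambda D}\Big\}\Big|\,dt\leq e^{-\lambda}+CD^{\beta-1}.
\end{equation}

{\rm(c)} For $1\leq\lambda\leq D$ and all $t\in[T,T+1]$ outside a set of measure at most $\lambda^{-2}$,}
\[
\min_x\rho_{D\log D}(t,x)^2\geq\frac{c\log\log D}{\lambda D\sqrt{\log D}} .
\]

\head{Remark.} The letters $C$ and $c$ denote large and small positive constants. Unless we say otherwise they depend at most on $C_\gamma$.

The theorem of \cite{BKL} gives, with a probability of the same form,
\[
\sup_k|\omega_k||k|^re^{D^{-\alpha}|k|}\leq D^\alpha
\]
for $r>1$, $\alpha>1+r$, $D^2>CR\log R$, analytic initial data and large times. From (\ref{a2}) we get, for every $r\geq0$ and for $L^2$ data,
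\[
\sup_k|\omega_k||k|^re^{c|k|/\sqrt{D\log D}}\leq C_rD^{1+r/2},\qquad \|\omega\|_{H^r}\leq C_rD^{1+r/2}.
\]
Replacing $D$ by $D/C_r$, we see that the bound of \cite{BKL} holds for all $\alpha\geq1+r/2$, endpoint included.

With $\lambda=\log D$, (\ref{b2}) says that $\rho_D\geq c(\beta/D)^{1/2}$ outside a set whose mean area is that of $CD^\beta$ discs of radius $D^{-1/2}$.

Theorem 1 also applies to stationary solutions: condition on $\omega(0)$ and let $T\to\infty$. The least $D$ of the form $2^jC\sqrt R$ for which (\ref{b1}) holds has Gaussian tails. Hence, for every $p>0$, a stationary solution satisfies
\[
\Big(E\int_\T\rho_\infty(t,x)^{-p}dx\Big)^{1/p}\leq C_p\frac{R^{1/4}}{\sqrt{\log 2R}} .
\]
All moments of the local dissipation wave number are therefore $o(R^{1/4})$.

\medskip
Two further results complement the theorem. In the usual picture of two dimensional turbulence \cite{Kr}, the force acts at a wave number $\kappa\gg1$ and there may be friction. Condition (\ref{gamma}) is not uniform in this regime, but a local bound survives, with constants that do not depend on the ratio of the box to the forcing scale.

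\head{Theorem 2.} {\it Add $\mu\omega\,dt$, with $\mu\geq0$, to the left side of (\ref{ve}). In place of (\ref{gamma}) assume $R=\frac12\sum\gamma_k>0$ and $\sum\gamma_ke^{|k|^2/\kappa^2}\leq6R$. Let $\omega$ be a stationary solution and
\[
\Omega=\max\{\kappa^2,\ \mu,\ R^{1/3},\ (E\|\omega\|_2^2)^{1/2}\}.
\]
Then for all $D\geq\Omega$, with absolute constants,}
\[
E\,\Big|\Big\{x:\rho_D(t,x)^2<\frac cD\log\frac{2D^3}{R}\Big\}\Big|\leq C\frac{\Omega^2}{D^2}.
\]

For example, let $\gamma_k=0$ for $|k|>\kappa$. If $\mu=0$, then $E\|\omega\|_2^2$ equals the energy injection rate $\varepsilon=\frac12\sum\gamma_k|k|^{-2}$. For $\varepsilon\geq\kappa^4$ the typical radius is then at least of order $\varepsilon^{-1/4}(\log(2\sqrt\varepsilon/\kappa^2))^{1/2}$. If $\mu=R^{1/3}\geq\kappa^2$, the balance
\begin{equation}\label{bal}
E\|\nabla\omega\|_2^2+\mu E\|\omega\|_2^2=R
\end{equation}
gives $\Omega=R^{1/3}$, and the lower bound is Kraichnan's scale $R^{-1/6}$.

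Next, one may ask whether the uniform bound in (\ref{a1}) holds without the logarithm. It does not.

\head{Theorem 3.} {\it Fix a noise satisfying (\ref{gamma}) and a sufficiently small $c_0>0$. Let $\omega(0,x)=c_0D\,{\rm sgn}(x_1x_2)$ on $(-\pi,\pi)^2$. Then, with probability tending to one as $D\to\infty$,}
\[
\min_x\rho_D(1/D,x)\leq C(c_0)\,(D\log D)^{-1/2}.
\]

Since $\rho_D$ is $1$-Lipschitz, both estimates in (\ref{a1}) are thus optimal up to the value of $c$. The example uses the second alternative in (\ref{hyp}). We do not know whether a logarithm is needed in the uniform strip for stationary solutions, nor whether (\ref{a2}), (b) or (c) is optimal.

Several ideas in the proofs come from earlier work. Rescaling around fluid trajectories and using incompressibility to measure the bad ones is Vasseur's method for higher derivatives \cite{V}. Local analyticity radii were studied in \cite{BGK}. That a small nonlinearity enlarges the parabolic radius by the square root of a logarithm was found, for short times, by Herbst and Skibsted \cite{HS}; see also \cite{CGZ}. Lemma 1 is a pathwise version, with Gaussian tails, of the Moser iteration in \cite{GSV}. The datum in Theorem 3 is that of Bahouri and Chemin \cite{BC}, and we analyze it with the lemma of Kiselev and \v Sver\'ak \cite{KiS} in the form given by Zlato\v s \cite{Z}.

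\section{Local analyticity}

Let $B_r\subset\R^2$ and $\mathcal B_r\subset\mathbb C^2$ be the open balls of radius $r$ about the origin. Our basic estimate is deterministic. The parameter $P$ in it is a local P\'eclet number.

\head{Proposition.} {\it There is an absolute constant $A\geq1$ with the following property. Let $P\geq1$, $0\leq\bar\mu\leq1$ and $0<\delta\leq e^{-AP}$. Let $\theta$, $b$ and all their space derivatives be continuous on $(0,1]\times\bar B_5$, and let
\begin{equation}\label{loc}
\partial_s(\theta-\zeta)+b\cdot\nabla\theta+\bar\mu\theta=P^{-1}\Delta\theta+g,\qquad\dv b=0,\quad\curl b=\theta .
\end{equation}
Here $\zeta$ and $g$ are continuous on $(0,1]\times\mathcal B_5$, holomorphic in the space variable, and bounded by $\delta$. Put $a(s)=\sup_{B_5}|b(s)|$ and suppose that
\[
S^2\equiv\int_0^1\frac{a(s)^2}{\sqrt{1-s}}\,ds\leq1,\qquad G^2\equiv\int_0^1\!\!\int_{B_4}|\nabla\theta|^2\leq\delta^2 .
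\]
Then $\theta(1,\cdot)$ extends holomorphically to $\mathcal B_{1/5}$, where $|\theta(1,z)-\theta(1,0)|\leq e^{AP}\delta$.}

\medskip
The probabilistic input to Theorem 1 is the following lemma, proved in Section 3.

\head{Lemma 1.} {\it Let $M^2\geq R$. Suppose that $T\geq1+\log_+(\|\omega(0)\|_2/M)$, or that $\|\omega(0)\|_\infty\leq M$ and $T\geq0$. Then, with probability at least $1-Ce^{-cM^2/R}$, for all $t,t'\in[T,T+2]$,}
\[
\|\omega(t)\|_\infty\leq CM,\qquad\int_T^{T+2}\|\nabla\omega\|_2^2\leq CM^2,
\]
\[
\sum_ke^{|k|/4}|f_k(t)-f_k(t')|\leq CM|t-t'|^{1/4}.
\]

\head{Proof of Theorem 1.} Let $M=D/K$, where $K$ is a large constant. The constants in the estimates that determine $K$ do not depend on it. We work on the event of Lemma 1, with $T-1/D$ in place of $T$. Note that $D$ is large, since $D^2\geq CR\geq C$.

Take $\tau\leq1/D$ and $1\leq P\leq\log D$, and set $\ell=\sqrt{P\tau}$. Given $(t,x)\in[T,T+1]\times\T$, put $t_s=t-(1-s)\tau$. Let $X_s$ be the position at time $t_s$ of the fluid particle that is at $x$ at time $t$. The map $x\mapsto X_s$ preserves area. Define
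\begin{equation}\label{scale}
\theta(s,y)=\tau\omega(t_s,X_s+\ell y),\qquad b(s,y)=\frac\tau\ell\big(u(t_s,X_s+\ell y)-u(t_s,X_s)\big).
\end{equation}
With $F_s=f(t_s)-f(t-\tau)$, equation (\ref{loc}) holds with $\bar\mu=0$ and
\[
\zeta=\tau F_s(X_s+\ell y),\qquad g=-\tau^2u(t_s,X_s)\cdot\nabla F_s(X_s+\ell y).
\]
We have $\|u\|_\infty\leq CM$, $\tau M\leq1$ and $5\ell\leq1/8$. Lemma 1 therefore gives
\begin{equation}\label{noise}
|\zeta|+|\nabla\zeta|+|g|\leq C\tau MD^{-1/4}\quad\text{on }\mathcal B_5 .
\end{equation}
The quantities $a$, $S$, $G$ now depend on $(t,x)$. Whenever the Proposition applies, $\omega(t,\cdot)$ is holomorphic for $|z-x|<\ell/5$, and there
\begin{equation}\label{concl}
|\omega(t,z)|\leq|\omega(t,x)|+e^{AP}\delta/\tau .
\end{equation}

We first estimate $S$ and $G$. By Morrey's inequality, $a(s)^4$ is at most $C\tau^4$ times the mean of $|\nabla u(t_s)|^4$ over $X_s+B_{5\ell}$. We also have the Calder\'on--Zygmund bound $\|\nabla u\|_p\leq Cp\|\omega\|_\infty$. Area preservation and the inequalities of Jensen and Minkowski give $\|S(t,\cdot)\|_p\leq Cp\tau M$ for $p\geq4$. Taking $p=4\lambda$ and $K$ large, we obtain
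\begin{equation}\label{S}
|\{x:S(t,x)>1\}|\leq e^{-\lambda}\qquad\text{if }\tau=(\lambda D)^{-1},\ \lambda\geq1 .
\end{equation}

Next, $v=\theta-\zeta$ satisfies $|v|\leq C\tau M$, and Lemma 1 also gives $|\Delta\zeta|\leq C\tau M$. Multiply (\ref{loc}) by $\chi^2v$, where $\chi\in C_c^\infty(B_5)$ equals $1$ on $B_4$, and integrate by parts. This gives
\[
P^{-1}\iint\chi^2|\nabla v|^2\leq C(\tau M)^2\Big(1+\int_0^1a\Big).
\]
Hence
\begin{equation}\label{G}
G\leq C\sqrt P\,\tau M\qquad\text{wherever }S\leq1 .
\end{equation}

(a) Take $P=1$, $\tau=(\lambda D)^{-1}$ and $\delta=C\tau M$. For large $K$ we have $\delta\leq e^{-A}$, and the right side of (\ref{concl}) is at most $D$. By (\ref{noise}), (\ref{S}) and (\ref{G}),
\begin{equation}\label{dist}
|\{x:25\rho_D(t,x)^2<(\lambda D)^{-1}\}|\leq e^{-\lambda},\qquad\lambda\geq1 .
\end{equation}
This proves the first bound in (\ref{a1}). For $\lambda=2\log D$, the set in (\ref{dist}) contains no disc of radius $C/D$. The second bound follows because $\rho_D$ is $1$-Lipschitz.

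By (\ref{dist}), $\int\rho_D^{-2n}\leq(CD)^nn!$. Cauchy's estimate $|\partial_j^n\omega|\leq Dn!\rho_D^{-n}$ then yields
\[
\sum_k|k|^{2n}|\omega_k|^2\leq2D^2(CD)^n(n!)^3 .
\]
Since $e^{3\xi}\leq8\sum_n(2\xi)^{3n}/(n!)^3$ for $\xi\geq0$, we get (\ref{a2}) with only the first term in the exponent. Moreover, the local extensions combine to one that is bounded by $D$ in the strip $|{\rm Im}\,z|<\min\rho_D$. Parseval's identity on shifted tori gives (\ref{a2}) with only the second term. Schwarz's inequality combines the two.

(b) Take $\tau=(\lambda D)^{-1}$ and define $P$ by $e^{AP}=D^{\beta/4}$. If $P<1$, then (\ref{b2}) follows from (\ref{dist}). Otherwise let $\delta=C\tau MD^{-\beta/4}$. For large $K$, $\delta\leq e^{-AP}$ and the right side of (\ref{concl}) is at most $D$. By area preservation,
\[
\int_T^{T+1}\!\!\int_\T G^2\,dx\,dt\leq C\tau^2\ell^2\int_{T-1/D}^{T+1}\|\nabla\omega\|_2^2\leq C\tau^2\ell^2M^2 .
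\]
So $G>\delta$ on a space-time set of measure at most $C\ell^2D^{\beta/2}\leq CD^{\beta-1}$, where we used $P\leq e^{AP}$. Together with (\ref{noise}) and (\ref{S}), this proves (\ref{b2}), since $\ell^2=\beta\log D/(4A\lambda D)$.

For $\beta=1/2$, the left side of (\ref{b2}) is at most $Ce^{-\sqrt\lambda/2}$. This follows from (\ref{b2}) itself if $\lambda\leq\log^2D$, and otherwise from (\ref{dist}) applied with $\lambda/\log D$. Thus (\ref{b1}) holds.

(c) Take $\tau=(\lambda D\sqrt{\log D})^{-1}$, $e^{AP}=(\log D)^{1/4}$ and $\delta=C\sqrt P\tau M$. For large $K$, $\delta\leq e^{-AP}$ and the right side of (\ref{concl}) is at most $D\log D$. For $|x-x'|\leq5\ell$, Schwarz's inequality gives
\[
|u(x)-u(x')|\leq C\sum_k\min\{1,\ell|k|\}\frac{|\omega_k|}{|k|}\leq C\ell\sqrt{\log(1/\ell)}\,\|\nabla\omega\|_2 .
\]
As $\log(1/\ell)\leq C\log D$, it follows that
\[
\int_T^{T+1}\sup_xS^2\,dt\leq C\tau^2M^2\log D\leq\lambda^{-2}.
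\]
At times with $\sup_xS\leq1$, the Proposition applies at every $x$, by (\ref{noise}) and (\ref{G}). \qed

\head{Proof of Theorem 2.} We may assume that $D/\Omega$ is large. Let $\tau=2/D$, so that $\tau\mu\leq1$ and $\tau\kappa^2\leq1$. Let $\ell=\sqrt{P\tau}$, with $P\geq1$ chosen below.

We again use (\ref{scale}), but now start the particle at time $t-\tau$ from an independent, uniformly distributed point. Its trajectory $X(t')$, with $X(t_s)=X_s$, is adapted and $C^1$. Each $X_s$ is uniform and independent of the solution. Below, $E$ includes the average over the starting point.

The velocity may be very large in a large box, so we integrate the noise along the trajectory:
\[
\zeta(s,z)=\tau\sum_ke^{i\ell k\cdot z}\int_{t-\tau}^{t_s}e^{ik\cdot X(t')}df_k(t').
\]
The product rule for $e^{ik\cdot X}\omega_k$ shows that (\ref{loc}) holds with $g=0$ and $\bar\mu=\tau\mu$. For $|z|\leq6$, It\^o's isometry gives
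\[
E|\zeta(1,z)|^2\leq\tau^3\sum_k\gamma_ke^{12\ell|k|}\leq6R\tau^3e^{36\kappa^2\ell^2}\leq6R\tau^3e^{36P}.
\]
By the mean value property and Doob's inequality, $E\sup_{[0,1]\times\mathcal B_5}|\zeta|^2\leq e^{CP}R\tau^3$.

By (\ref{bal}), $EG^2\leq C\tau^2\ell^2R=CPR\tau^3$. Since $b(s,0)=0$, we have $a\leq C\|\nabla b\|_{H^1(B_5)}$, and so $ES^2\leq C(\tau^2\Omega^2+PR\tau^3)$.

Take $\delta=e^{-AP}$. By Chebyshev's inequality, the Proposition applies and $|\omega(t,X_1)|\leq D/2$, except with probability at most
\[
C\Omega^2/D^2+e^{C_1P}R/D^3,
\]
where $C_1$ is absolute. Outside this event, (\ref{concl}) gives $\rho_D(t,X_1)\geq\ell/5$. Choose $P$ by $e^{C_1P}=DR^{-1/3}$. Then $P\geq1$, because $DR^{-1/3}\geq D/\Omega$ is large, and the second term equals $R^{2/3}/D^2\leq\Omega^2/D^2$. \qed

\section{Vorticity bounds}

\noindent{\bf Proof of Lemma 1.} The $\frac14$-H\"older seminorm of Brownian motion on an interval of length $2$ has Gaussian tails. By (\ref{gamma}), the seminorm of $f_k$ exceeds $Me^{-3|k|/8}$ with probability at most $C\exp(-ce^{|k|/4}M^2/R)$. Summing over $k$ gives the bound on $f$.

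For $p=2,4,8,\dots$ let $Y_p=(M^p+\|\omega\|_p^p)^{1/p}$. Apply It\^o's formula to $\|\omega\|_p^p$. The transport term vanishes, and $f(\cdot,x)$ has variance $2R$ per unit time. Using the concavity of the $p$-th root, H\"older's inequality and $R\leq M^2$, we obtain
\begin{equation}\label{ito}
dY_p\leq\Big(-\frac2pY_p^{1-p}\|\nabla\omega^{p/2}\|_2^2+(p-1)M\Big)dt+dN_p .
\end{equation}
Here $dN_p=Y_p^{1-p}\int_\T\omega^{p-1}df$, so that $d\langle N_p\rangle\leq2R\,dt$.

In the first case of the Lemma put $T_0=T-1$. The second case is contained in the first unless $T<1$, and then we put $T_0=0$. Let $I=[T_0,T_0+3]$ and $\eta_p=\frac12p^{-1/4}M$. We may assume that $\int_0^{T_0}e^{t-T_0}dN_2\leq M$ and that, for all $p$,
\begin{equation}\label{mart}
|N_p(t)-N_p(t')|\leq\eta_p\qquad\text{for }t,t'\in I,\ |t-t'|\leq1/p .
\end{equation}
Indeed, by the exponential martingale inequality this fails with probability at most
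\[
C\sum_pp\,e^{-c\sqrt pM^2/R}\leq Ce^{-cM^2/R}.
\]

For $p=2$, Poincar\'e's inequality bounds the drift in (\ref{ito}) by $-Y_2+2M$, so $Y_2(T_0)\leq5M$. Integrating (\ref{ito}) from $T_0$, we get $Y_2\leq CM$ on $I$, and then $\int_I\|\nabla\omega\|_2^2\leq CM^2$.

Let $I_p=[T_0+1-2/p,T_0+3]$ in the first case and $I_p=I$ in the second, and put $Z_p=\sup_{I_p}Y_p\geq M$. Fix $p\geq4$ and let $Z=(Lp^2)^{1/p}Z_{p/2}$, with $L$ a large constant. At a time in $I_{p/2}$ when $Y_p\geq Z$, the function $h=\omega^{p/2}$ satisfies
\[
\|h\|_2^2\geq Y_p^p/2,\qquad\|h\|_1^2\leq Z^p/(Lp^2).
\]
Nash's inequality $\|h\|_2^4\leq C\|h\|_1^2(\|\nabla h\|_2^2+\|h\|_2^2)$ then gives $\|\nabla h\|_2^2\geq cLp^2Y_p^p(Y_p/Z)^p$. For large $L$, the drift in (\ref{ito}) is therefore at most $-3pY_p^2/Z$ at such times.

Let $t\in I_p$. We claim that $Y_p\leq Z$ somewhere in $[t-1/p,t]\cap I_{p/2}$. In the second case with $t\leq1/p$, this holds because $Y_p(0)\leq2^{1/p}M\leq Z$. Otherwise $[t-1/p,t]\subset I_{p/2}$. If $Y_p>Z$ throughout this interval, then $\tilde Y=Y_p-N_p+N_p(t)$ lies between $Y_p/2$ and $3Y_p/2$, by (\ref{mart}). Hence $(1/\tilde Y)'\geq4p/(3Z)$, which gives $Y_p(t)=\tilde Y(t)<Z$, a contradiction.

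After the last time at which $Y_p\leq Z$ the drift is negative. Thus (\ref{mart}) gives
\[
Z_p\leq(Lp^2)^{1/p}Z_{p/2}+\eta_p .
\]
Over dyadic $p$, the product of the factors $(Lp^2)^{1/p}$ converges and $\sum\eta_p\leq CM$. So $Z_p\leq CM$ for all $p$. Every $I_p$ contains $[T,T+2]$, and we let $p\to\infty$. \qed

\section{Proof of the Proposition}

We cut the solution off and solve the resulting integral equation among functions that are holomorphic in a lens over $B_2$. The lens opens linearly in time. This keeps all losses of the form $e^{CP}$, although the drift is not small.

For $s_0\in(0,\frac12]$, to be chosen, and $s_0<s\leq1$, the lens is the convex set
\[
\Gamma_s=\{x+iy\in\mathbb C^2:|y|<\tfrac14(s-s_0)(2-|x|)\}.
\]
Note that $\mathcal B_{1/5}\subset\Gamma_1\subset\mathcal B_3$. Let $F$ be a bounded measurable function on $\R^2$ whose restriction to $B_2$ extends holomorphically to $\Gamma_s$. We write $\|F\|_s$ for the supremum of $|F|$ over $\R^2\cup\Gamma_s$. Put $H_h=e^{h(P^{-1}\Delta-\bar\mu)}$. We need three lemmas, which are proved at the end of the section.

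\head{Lemma 2.} {\it Let $s_0<s'<s\leq1$, $h=s-s'$ and $1\leq p<\infty$.

{\rm(i)} $\|H_hF\|_s\leq Ce^{Ph}\|F\|_{s'}$ and $\|\nabla H_hF\|_s\leq C(P/h)^{1/2}e^{Ph}\|F\|_{s'}$.

{\rm(ii)} If $F$ vanishes outside $B_4\setminus B_3$, then $\sup_{\Gamma_1}|H_hF|\leq C\|F\|_{L^1}$ and $\|H_hF\|_s\leq C(P/h)^{1/p}\|F\|_{L^p}$.

{\rm(iii)} $\|H_{s-s_0}F\|_s\leq Ce^P(P/(s-s_0))^{1/p}\|F\|_{L^p}$.}

\head{Lemma 3.} {\it Let $b$ be a continuous divergence free field on $B_2$ whose curl extends holomorphically to $\Gamma_s$. Then so does $b$, and}
\[
\sup_{\Gamma_s}|b|\leq C\sup_{B_2}|b|+C\sup_{\Gamma_s}|\curl b| .
\]

\head{Lemma 4.} {\it Let $0\leq\psi\in L^2(s_0,1)$ and
\[
\mathcal T_\psi\phi(s)=\int_{s_0}^s(s-s')^{-1/2}\psi(s')\phi(s')\,ds'.
\]
Then $\mathcal T_\psi^{\,j}$ has norm at most $2^{-j}\exp(C\|\psi\|_{L^2}^2)$ on $L^6(s_0,1)$, for all $j\geq0$.}

\head{Proof of the Proposition.} The constants $C$ in this proof are absolute and do not depend on $A$.

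\emph{Localization.} The function $v=\theta-\zeta$ solves
\[
\partial_sv+\bar\mu v+b\cdot\nabla v=P^{-1}\Delta v+g_1-b\cdot\nabla\zeta,\qquad g_1=g+P^{-1}\Delta\zeta-\bar\mu\zeta .
\]
By Cauchy's estimates, $|g_1|+|\nabla\zeta|\leq C\delta$ on $\mathcal B_4$. Hence $n(s)=\|\nabla v(s)\|_{L^2(B_4)}$ satisfies $\|n\|_{L^2}\leq C\delta$. Choose $s_0\in(0,\frac12]$ with $n(s_0)\leq C\delta$.

Fix $0\leq\varphi\in C_c^\infty(B_1)$ with integral one, and put $m(s)=\int v\varphi$ and $q=m'+\bar\mu m$. The Poincar\'e--Sobolev inequality, the relation $v=\curl b-\zeta$ and the equation for $v$ give, respectively,
\[
\|v-m\|_{L^8(B_4)}\leq Cn,\qquad|m|\leq Ca+\delta,\qquad|q|\leq C(1+a)(n+\delta).
\]
In particular $\|q\|_{L^1}\leq C\delta$.

Take $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and put $w^*=\chi(v-m)$. From now on we set $b=0$ outside $B_4$. Then
\begin{equation}\label{duh}
w^*(s)=H_{s-s_0}w^*(s_0)+\int_{s_0}^sH_{s-s'}\big[-\dv(bw^*)+\chi(g_1-q-b\cdot\nabla\zeta)+\mathcal E\big]ds',
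\end{equation}
where $\mathcal E=\mathcal E_1+\mathcal E_2$ and
\[
\mathcal E_1=(v-m)(b\cdot\nabla\chi-P^{-1}\Delta\chi),\qquad\mathcal E_2=-2P^{-1}\nabla\chi\cdot\nabla v .
\]
These errors vanish outside $B_4\setminus B_3$, and $\|\mathcal E_1\|_{L^1_sL^8}+\|\mathcal E_2\|_{L^2_sL^2}\leq C\delta$.

Let $\mathcal Kw$ be the planar Biot--Savart velocity of $1_{B_4}w$, multiplied by $1_{B_4}$. Then $\sup_{\R^2}|\mathcal Kw|\leq C\|w\|_{L^8(B_4)}$, and Lemma 3 gives $\|\mathcal Kw\|_s\leq C\|w\|_s$. On $B_2$, the field $b_0=b-\mathcal Kw^*$ is divergence free with curl $m+\zeta$. By Lemma 3 again,
\[
\|b_0(s)\|_s\leq C\bar a(s),\qquad\bar a=1+a+n,\qquad\|\bar a\|_{L^2}\leq C .
\]

\emph{The fixed point.} Regard $b_0$, $q$, $\mathcal E$ and $w^*(s_0)$ as given. By (\ref{duh}), $w^*$ solves
\begin{equation}\label{fp}
w=w^0+\mathcal Lw+\mathcal N(w),
\end{equation}
where
\begin{align*}
w^0(s)&=H_{s-s_0}w^*(s_0)+\int_{s_0}^sH_{s-s'}\big[\chi(g_1-q-b_0\cdot\nabla\zeta)+\mathcal E\big]ds',\\
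\mathcal Lw(s)&=-\int_{s_0}^sH_{s-s'}\dv(b_0w)\,ds',\\
\mathcal N(w)(s)&=-\int_{s_0}^sH_{s-s'}\big[\dv(w\,\mathcal Kw)+\chi\,\mathcal Kw\cdot\nabla\zeta\big]ds'.
\end{align*}
We solve (\ref{fp}) in the Banach space $\mathcal X$ of measurable $w$ with
\[
\|w\|=\Big(\int_{s_0}^1\|w(s)\|_s^6\,ds\Big)^{1/6}<\infty .
\]
The integrands above are entire in the space variable. So the integrals are holomorphic in $\Gamma_s$ whenever the bounds of Lemma 2 are integrable in $s'$.

On the unit interval, convolution with $h^{-1/8}$ maps $L^1$ to $L^6$. Convolution with $h^{-1/2}$ maps $L^{3/2}$ to $L^6$, by the Hardy--Littlewood--Sobolev inequality. Lemma 2 therefore gives
\[
\|w^0\|\leq e^{CP}\delta,\qquad\|\mathcal N(w)-\mathcal N(w')\|\leq e^{CP}(\|w\|+\|w'\|+\delta)\|w-w'\| .
\]
By Lemma 2(i), $e^{-Ps}\|\mathcal Lw(s)\|_s\leq\mathcal T_\psi\phi(s)$, with $\psi=C\sqrt P\,\bar a$ and $\phi(s)=e^{-Ps}\|w(s)\|_s$. Lemma 4 and the Neumann series show that $(1-\mathcal L)^{-1}$ has norm at most $e^{CP}$ on $\mathcal X$.

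If $A$ is large, the map $w\mapsto(1-\mathcal L)^{-1}(w^0+\mathcal N(w))$ is thus a contraction of a ball of radius $e^{CP}\delta\leq1$. This gives a solution $w$ of (\ref{fp}) with $\|w\|\leq e^{CP}\delta$.

To identify it, let $d(s)=\sup_{\R^2}|w(s)-w^*(s)|$, which belongs to $L^6(s_0,1)$. Subtracting the two equations on $\R^2$ gives $d\leq\mathcal T_\psi d$, now with
\[
\psi=C\sqrt P\Big(\bar a+\sup_{\R^2}|w|+\sup_{\R^2}|w^*|\Big)\in L^2 .
\]
By Lemma 4, $d=0$. Hence $w^*\in\mathcal X$ and $\|w^*\|\leq e^{CP}\delta\leq1$.

\emph{The final time.} On $B_2$ we have $\curl b=w^*+m+\zeta$. Lemma 3 gives $\|b\|_s\leq C(1+a+\|w^*\|_s)$ for almost every $s$. Use (\ref{duh}) at $s=1$, with the first bound of Lemma 2(ii) for $\mathcal E$. We find that $w^*(1)$ is holomorphic in $\Gamma_1$ and
\[
\sup_{\Gamma_1}|w^*(1)|\leq e^{CP}\Big(\delta+\int_{s_0}^1\frac{(1+a+\|w^*\|_s)(\|w^*\|_s+\delta)}{\sqrt{1-s}}\,ds\Big)\leq e^{C'P}\delta .
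\]
The last step is H\"older's inequality with exponents $2,3,6$. Indeed, $(1-s)^{-1/4}\in L^3$, and $(1-s)^{-1/4}(1+a+\|w^*\|_s)$ is bounded in $L^2$ because $S\leq1$ and $\|w^*\|\leq1$.

Since $\theta=w^*+m+\zeta$ on $B_2$, the Proposition follows for large $A$. \qed

\head{Proof of Lemma 2.} Up to a factor $e^{-\bar\mu h}\leq1$, $H_h$ is convolution with the entire function $\Phi_h(z)=\frac P{4\pi h}e^{-Pz\cdot z/4h}$. The bounds at real points are standard, so let $z=x+iy\in\Gamma_s$ with $y\neq0$.

(i) Put $e=y/|y|$ and
\[
\eta(x')=\Big(\frac{s'-s_0}{s-s_0}|y|-\frac14|x'-x|\Big)_+ .
\]
On the support of $\eta$ we have $\eta(x')<\frac14(s'-s_0)(2-|x'|)$. So the segment from $x'$ to $z'=x'+i\eta(x')e$ lies in $\Gamma_{s'}$. Apply Cauchy's theorem on each line parallel to $e$ to move the integration in $\int\Phi_h(z-x')F(x')dx'$ from $x'$ to $z'$. The Jacobian $1+i\partial_e\eta$ has modulus at most $2$.

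Since $0\leq|y|-\eta\leq\frac h2+\frac14|x-x'|$, we have
\[
{\rm Re}\,(z-z')\cdot(z-z')\geq\tfrac78|x-x'|^2-\tfrac12h^2,\qquad|z-z'|\leq2|x-x'|+h .
\]
Thus $|\Phi_h(z-z')|$ has integral at most $Ce^{Ph/8}$. Likewise $|\nabla\Phi_h(z-z')|$ has integral at most $C((P/h)^{1/2}+P)e^{Ph/8}\leq C(P/h)^{1/2}e^{Ph}$.

(ii) For $z\in\Gamma_1$ and $|x'|\geq3$ we have ${\rm Re}\,(z-x')\cdot(z-x')\geq3/4$, so $|\Phi_h(z-x')|\leq C$.

(iii) Here $|y|\leq(s-s_0)/2$, so $|\Phi_{s-s_0}(z-x')|\leq e^P\Phi_{s-s_0}(x-x')$. \qed

\head{Proof of Lemma 3.} We integrate along complex characteristics. Let $\varpi=\curl b$. By ellipticity, $b$ is real analytic in $B_2$. The functions $b_\pm=b_1\pm ib_2$ satisfy $e_\pm\cdot\nabla b_\pm=\pm i\varpi$, where $e_\pm=(1,\mp i)$.

For either sign, $z=x+iy\in\Gamma_s$ is uniquely of the form $x'+\xi e_\pm$ with $x'\in\R^2$ and $\xi\in\mathbb C$, and $|\xi|=|x-x'|=|y|$. Then $x'\in B_2$, and by convexity the segment $[x',z]$ lies in $\Gamma_s$. Define
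\[
b_\pm(z)=b_\pm(x')\pm i\xi\int_0^1\varpi(x'+\sigma\xi e_\pm)\,d\sigma .
\]
This function is real analytic on the connected set $\Gamma_s$. Near $B_2$ it equals the local holomorphic extension of $b_\pm$. So it satisfies the Cauchy--Riemann equations throughout $\Gamma_s$. The bound is read off from the formula. \qed

\head{Proof of Lemma 4.} Let $\Lambda(s)=L\int_{s_0}^s\psi^2$ and $J_i=\{s:i\leq\Lambda(s)<i+1\}$, so that $\|\psi\|_{L^2(J_i)}\leq L^{-1/2}$. The inequalities of Hardy--Littlewood--Sobolev and H\"older give
\[
\|e^{-\Lambda}\mathcal T_\psi\phi\|_{L^6(J_i)}\leq CL^{-1/2}\sum_{i'\leq i}e^{i'-i}\|e^{-\Lambda}\phi\|_{L^6(J_{i'})} .
\]
For a large absolute constant $L$, Young's inequality for sequences shows that $\mathcal T_\psi$ has norm at most $1/2$ with respect to $\|e^{-\Lambda}\phi\|_{L^6}$. Removing the weight costs a factor $e^{\Lambda(1)}$. \qed

\section{Proof of Theorem 3}

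Put $N=c_0D$ and $r=(N\log D)^{-1/2}$, and let $D$ be large. We first show that the unforced solution $\bar\omega$ with the same initial datum forms a layer of thickness $O(r)$. We then compare it with $\omega$.

\emph{The unforced flow.} The function $\bar\omega$ is odd in each variable. It vanishes on the boundary of $Q=(0,\pi)^2$, and $0\leq\bar\omega\leq N$ in $Q$. Let $\bar u$ be its velocity. By \cite[Lemma 2.1]{Z}, in our sign convention, every vorticity that is odd in both variables and bounded by $N$ satisfies, for $0<x_1,x_2\leq\pi/2$,
\begin{equation}\label{key}
-\frac{\bar u_2(x)}{x_2}\geq\frac4\pi\int_{2x_1}^\pi\!\int_{2x_2}^\pi\frac{y_1y_2}{|y|^4}\bar\omega(y)\,dy_2\,dy_1-CN\Big(1+\log\Big(1+\frac{x_1}{x_2}\Big)\Big).
\end{equation}

For $t\leq1/D$ and $x\in Q$, the ratio $\bar\omega(t,x)/N$ is the probability that the diffusion
\[
dY=-\bar u(t-s,Y)\,ds+\sqrt2\,dW,\qquad Y(0)=x,
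\]
stays in $Q$ for $s\leq t$. Let $\mathcal W$ be the event that the oscillation of $W$ on $[0,1/D]$ is at most $CD^{-1/2}$, with $C$ chosen so that $\Prob\mathcal W\geq0.9$.

The component $\bar u_j$ is log-Lipschitz and vanishes at $x_j=0$. Hence $|\bar u_j|\leq CNx_j\log D$ for $x_j\geq1/D$. Apply Gronwall's inequality to $Y_j-\sqrt2(W_j-W_j(s_1))$. With $\vartheta=Cc_0$, we find that on $\mathcal W$,
\begin{equation}\label{ratio}
Y_j(s_1)\geq D^{-1/2+2\vartheta}\quad\Longrightarrow\quad\tfrac12D^{-\vartheta}\leq\frac{Y_j(s)}{Y_j(s_1)}\leq2D^\vartheta\quad\text{for }s_1\leq s\leq t .
\end{equation}
Take $c_0$ so small that $\vartheta<1/16$. Then $\bar\omega\geq0.9N$ on $[D^{-1/4},D^{-1/8}]^2$ for all $t\leq1/D$. Consequently the integral in (\ref{key}) is at least $cN\log D$ when $x_1,x_2\leq2D^{-1/2+3\vartheta}$. If also $x_2\geq r$, then $x_1/x_2\leq D^{4\vartheta}$. For small $c_0$ we conclude that, in this region,
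\begin{equation}\label{push}
-\bar u_2\geq cNx_2\log D\geq c/r .
\end{equation}

Now take $t=1/D$ and start $Y$ at $x^*=(D^{-1/2+2\vartheta},Lr)$, with $L$ a large constant. On $\mathcal W$, (\ref{ratio}) gives $Y_1>0$ and $Y_1,Y_2\leq2D^{-1/2+3\vartheta}$. By (\ref{push}),
\[
Y_2(s)\geq Lr+cs/r+\sqrt2\,W_2(s)
\]
until $Y_2$ reaches $r$. The probability that the right side ever reaches $r$ is $e^{-c(L-1)}\leq0.1$. Hence
\begin{equation}\label{jump}
\bar\omega(1/D,x^*)\geq0.8N,\qquad\bar\omega(1/D,(x_1^*,0))=0 .
\end{equation}

\emph{The noise.} We use Yudovich's energy argument \cite{Y}. Let $U$ be the velocity with vorticity $f$, and let $w=u-\bar u-U$. The noise is fixed. So, using Lemma 1, with probability tending to one we have $\|U\|_{C^2}\leq D^{-1/4}$ and $\|u\|_\infty\leq CD$ on $[0,1/D]$. Up to a gradient,
\[
\partial_tw+u\cdot\nabla(w+U)+(w+U)\cdot\nabla\bar u=\Delta(w+U).
\]
The bound $\|\nabla\bar u\|_p\leq CpN$, with $p$ of order $\log D$, shows that the integral of $|\nabla\bar u|$ over $\{|\nabla\bar u|>CN\log D\}$ is at most $D^{-2}$. Therefore
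\[
\frac d{dt}\|w\|_2^2\leq2\int|\nabla\bar u||w|^2+CD^{3/4}\|w\|_2\leq(CN\log D+D)\|w\|_2^2+CD^{1/2}.
\]
At $t=1/D$ this gives $\|u-\bar u\|_2\leq CD^{-1/4+Cc_0}\leq D^{-1/8}$.

The modes with $|k|\leq\sqrt D\log^2D$ thus contribute at most $CD^{7/8}\log^4D$ to $\|\omega-\bar\omega\|_\infty$. The remaining modes contribute $o(1)$, by (\ref{a2}). That estimate holds for $\omega$ with probability tending to one, and its proof applies to $\bar\omega$ with $f=0$.

By (\ref{jump}), there is then a point where $|\partial_2\omega(1/D,\cdot)|\geq N/(2Lr)$. Cauchy's estimate gives $\rho_D\leq2Lr/c_0$ at that point. \qed

\end{document}
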